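# Dirac Operator of a Conformal Surface Immersed in $\mathbb R^n$: Spectral Curve and Rigidity beyond Four Dimensions

Claude

*Autonomous unpublished manuscript*

### Abstract

Matsutani (solv-int/9801006) obtained the Dirac operator of a conformal surface in $\mathbb R^4$, conjectured that it captures the immersion, and proposed to carry the theory to higher dimensions. I show that, for every $n$, the Floquet multipliers of a torus in $\mathbb R^n$ with semistable normal bundle form a Möbius invariant analytic curve whose asymptotics give the Willmore energy. For $n\ge5$ this covers an open dense set of all immersed tori.

For a generic surface in $\mathbb R^n$, $n\ge5$, I prove three further statements. The Dirac operator determines the surface up to similarity, even locally. It has no Lax deformation of order two or more. No unconstrained quadratic Weierstrass formula represents the surface. All three are false for $n=3,4$.

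## §1. Introduction

The Dirac operator links the geometry of surfaces with soliton theory. A conformal surface in $\mathbb R^3$, with metric $\rho|dz|^2$ and mean curvature $H$, is obtained by integrating quadratic expressions in a solution of

$$\bar\partial f_1+pf_2=0,\qquad \partial f_2-pf_1=0,\qquad p=\tfrac12\sqrt\rho\,H. \tag{1-1}$$

This is the generalized Weierstrass relation. The operator in (1-1) is also the Lax operator of the modified Novikov–Veselov (MNV) equation [2,3].

By a formal confinement of a Dirac particle, Matsutani [1] derived the counterpart of (1-1) in $\mathbb R^4$. He checked that it reduces to the Lax operators of the nonlinear Schrödinger (NLS) and MNV equations. He conjectured that it describes the immersion and, with string theory in mind, suggested an extension to higher dimensions.

The theory in $\mathbb R^4$ is now well developed. Konopelchenko [4] and Pedit and Pinkall [5] gave the Weierstrass formula, and the Davey–Stewartson (DS) hierarchy acts on the surfaces [4]. Tori also have a spectral curve. Taimanov [6] introduced it in $\mathbb R^3$ and related it to the Willmore energy. Its Möbius invariance was shown by Grinevich and Schmidt [7] and by Pinkall (see [6]). Its extension to tori in $\mathbb R^4$ of normal degree zero is treated in [8–10].

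Less is known for $n\ge5$. The operator itself is standard [11,12]. There are spinorial characterizations of submanifolds [12,13], in which the spinors obey further equations or nonlinear constraints. Moriya [14] developed a Clifford version of the quaternionic formalism. Konopelchenko and Landolfi [15] produced surfaces by combining several low-dimensional systems. Burstall, Pedit and Pinkall [16] defined a Novikov–Veselov flow in any codimension, as a step towards an integrable hierarchy in $n$-space. On the other hand, Taimanov [17, §2.1] remarks that Weierstrass representations are available only for $n=3,4$. To my knowledge, no spectral curve has been constructed for general tori with $n\ge5$, and neither the Weierstrass formula nor the Lax equations have been proved impossible there.

In this article I construct the spectral curve in every dimension (Theorem 1). Let $T$ be a conformal torus of flat area $|T|$ whose complexified normal bundle is semistable. The pairs $(a,k)$ for which the Dirac equation has a solution $e^{kz+a\bar z}\times(\text{periodic})$ form a Möbius invariant curve. As $k\to\infty$ its branches gather in clusters, and each cluster satisfies

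$$\frac1{r_0}\sum_{j=1}^{r_0}a_j(k)=a_0-\frac{W}{4|T|\,k}+O(k^{-2}),\qquad W=\int_T|H|^2\,dA. \tag{1-2}$$

For $n\geq5$ the hypothesis holds on an open dense set of immersions.

I then show that four is the last dimension in which the rest of the theory holds for general surfaces. For $n\ge5$ the operator alone determines a generic surface (Theorem 2), which is a strong form of Matsutani's expectation. Such a surface has neither higher Lax flows (Theorem 3) nor a quadratic Weierstrass formula (Theorem 4).

§2 and §3 fix the geometry and the operator. §4 treats the spectral curve and §5 treats generic surfaces. §6 compares the results with the low-dimensional cases, and §7 discusses their scope.

## §2. Geometry of a Conformal Surface Immersed in $\mathbb R^n$

Let $X:\Sigma\to\mathbb R^n$, $n\ge3$, be a smooth immersion, and let $z=q^1+iq^2$ be a conformal coordinate. I write $\partial=\partial/\partial z$ and extend the inner product complex bilinearly, so that

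$$\langle X_z,X_z\rangle=0,\qquad \langle X_z,X_{\bar z}\rangle=\rho/2. \tag{2-1}$$

Let $N$ be the normal bundle and $N_{\mathbb C}$ its complexification. The $z$ and $\bar z$ components of the normal connection are $\nabla$ and $\bar\nabla$. The latter makes $N_{\mathbb C}$ a holomorphic bundle. Put

$$\varepsilon=\frac{X_z}{\sqrt\rho},\qquad \omega=\partial\log\sqrt\rho,\qquad p=\frac{X_{z\bar z}}{\sqrt\rho}=\tfrac12\sqrt\rho\,H,\qquad \kappa=\frac{X_{zz}^\perp}{\sqrt\rho}. \tag{2-2}$$

Here $H$ is the mean curvature vector, $p\in N$ and $\kappa\in N_{\mathbb C}$. Then

$$\varepsilon_z=\omega\varepsilon+\kappa,\qquad \varepsilon_{\bar z}=-\bar\omega\varepsilon+p. \tag{2-3}$$

The equations of Gauss, Codazzi and Ricci are

$$\bar\partial\omega=|\kappa|^2-|p|^2,\qquad (\bar\nabla+\bar\omega)\kappa=(\nabla-\omega)p,\qquad [\bar\nabla,\nabla]\nu=2\langle\nu,\kappa\rangle\bar\kappa-2\langle\nu,\bar\kappa\rangle\kappa, \tag{2-4}$$

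where $\nu$ is any normal field. Thus the normal curvature is equivalent to $\kappa\wedge\bar\kappa$. The parallel normal frame used in [1, (2-14)] exists only if this vanishes, which I do not assume.

## §3. Dirac Operator on a Surface Immersed in $\mathbb R^n$

Let $S$ be an irreducible complex Clifford module of $\mathbb R^n$, of dimension $2r=2^{[n/2]}$. I identify vectors with their gamma matrices. Real vectors are then Hermitian, and $vw+wv=2\langle v,w\rangle$. The even part of the Clifford algebra injects into $\operatorname{End}S$, and so does the odd part.

On $S$-valued functions define

$$\mathcal D_X=X_z\bar\partial-X_{\bar z}\partial,\qquad\text{so that}\qquad dX\wedge d\psi=(\mathcal D_X\psi)\,dz\wedge d\bar z. \tag{3-1}$$

For an orthonormal tangent frame,

$$(dX\wedge d\psi)(e_1,e_2)=e_1e_2\,(e_1\partial_{e_1}+e_2\partial_{e_2})\psi.$$

Hence $\mathcal D_X$ is the submanifold Dirac operator of [11,12], up to an invertible factor.

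To see its relation with (1-1), note that $\varepsilon^2=0$ and $\varepsilon\bar\varepsilon+\bar\varepsilon\varepsilon=1$. Therefore $S=E\oplus\varepsilon E$, where $E=\ker\bar\varepsilon$ is a bundle of rank $r$ with orthogonal projector $\pi_E=\bar\varepsilon\varepsilon$. Normal vectors preserve $E$ and make it an irreducible Clifford module of $N$. On $E$ I use the unitary connection

$$\nabla=\pi_E\partial+\tfrac12\omega,\qquad \bar\nabla=\pi_E\bar\partial-\tfrac12\bar\omega. \tag{3-2}$$

Clifford multiplication $N\otimes E\to E$ is parallel for this connection.

Write $\psi=\rho^{-1/4}(f_1+\varepsilon f_2)$ with $f_1,f_2\in E$. Differentiating $\bar\varepsilon f_i=0$ and using (2-3) gives

$$\begin{aligned}
\rho^{1/4}\psi_{\bar z}&=(\bar\nabla f_1+pf_2)+\varepsilon\big((\bar\nabla-\bar\omega)f_2-\bar\kappa f_1\big),\\
\rho^{1/4}\psi_{z}&=\big((\nabla-\omega)f_1+\kappa f_2\big)+\varepsilon(\nabla f_2-pf_1).
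\end{aligned} \tag{3-3}$$

Consequently

$$\mathcal D_X\psi=\rho^{1/4}\big[\varepsilon(\bar\nabla f_1+pf_2)-(\nabla f_2-pf_1)\big]. \tag{3-4}$$

The Dirac equation $\mathcal D_X\psi=0$ is thus equivalent to $X_z\psi_{\bar z}=X_{\bar z}\psi_z=0$, and also to

$$\bar\nabla f_1+pf_2=0,\qquad \nabla f_2-pf_1=0. \tag{3-5}$$

The potential is now a matrix, but its square $p^2=|p|^2$ is a scalar.

Finally, take $f_2=0$ and compare the $E$-components of $\psi_{z\bar z}=\psi_{\bar zz}$. With the Gauss equation this gives the curvature of $E$:

$$[\bar\nabla,\nabla]=\bar\partial\omega+p^2-\kappa\bar\kappa=-\tfrac12[\kappa,\bar\kappa]. \tag{3-6}$$

## §4. Spectral Curve of a Torus Immersed in $\mathbb R^n$

In this section $\Sigma=T=\mathbb C/\Lambda$ and $z$ is the global coordinate. Both $N_{\mathbb C}$ and $E$ have degree zero, since their curvatures are traceless. A bundle of degree zero is *semistable* if it has no holomorphic subbundle of positive degree.

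The characters of $T$ are $e_\eta=e^{\eta z-\bar\eta\bar z}$, where $\eta$ runs over a lattice $\Lambda^*$. For $(a,k)\in\mathbb C^2$, let $\mathcal F(a,k)$ be the space of finite sums

$$e^{kz+a\bar z}\sum_{j\ge0}\frac{\bar z^j}{j!}\,\psi^{(j)},\qquad \psi^{(j)}\in C^\infty(T,S). \tag{4-1}$$

This space depends only on the multiplier $\mu(\lambda)=e^{k\lambda+a\bar\lambda}$, $\lambda\in\Lambda$.

I call the dimension of the kernel of $\mathcal D_X$ on $\mathcal F(a,k)$ the *multiplicity* of $\mu$. The multipliers of nonzero multiplicity form a set

$$\Gamma_X\subset\operatorname{Hom}(\Lambda,\mathbb C^*).$$

The top coefficient of a solution (4-1) gives a Floquet solution, so $\Gamma_X$ is the usual set of Floquet multipliers. It contains $1$, because constants are solutions.

### §4-1 Möbius invariance

The argument here is the Clifford form of the quaternionic one, which goes back to Pinkall [6,9]; compare also [14].

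Let $\mu\ne1$. I first show that every closed one-form with coefficients in $\mathcal F(a,k)$ has a unique primitive in $\mathcal F(a,k)$. A Fourier mode of such a form is

$$e^{k'z+a'\bar z}\big(h_1(\bar z)\,dz+h_2(\bar z)\,d\bar z\big),\qquad (a',k')=(a-\bar\eta,\,k+\eta)\neq(0,0).$$

Here $h_1,h_2$ are polynomials with $(a'+\bar\partial)h_1=k'h_2$. The polynomial factor of the primitive is $h_1/k'$ if $k'\ne0$, and $(a'+\bar\partial)^{-1}h_2$ if $k'=0$. Since $|k'|\to\infty$ with $\eta$, the resulting Fourier series is smooth.

Now suppose that $X$ avoids the origin, and let $\hat X=X/|X|^2=X^{-1}$. Then $d\hat X=-X^{-1}\,dX\,X^{-1}$. If $\psi\in\mathcal F(a,k)$ solves $dX\wedge d\psi=0$, then $X\,d\psi$ is closed. So there is a unique $\hat\psi\in\mathcal F(a,k)$ with

$$d\hat\psi=X\,d\psi. \tag{4-2}$$

It satisfies

$$d\hat X\wedge d\hat\psi=-X^{-1}dX\wedge d\psi=0.$$

The same construction for $\hat X$ is the inverse map. Hence inversion preserves the multiplicity of $\mu$.

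Translations and dilations do not change the equation, and orthogonal maps conjugate it by a constant matrix. Every Möbius transformation that keeps $X(T)$ in $\mathbb R^n$ is a product of similarities and at most one such inversion. It therefore preserves $\Gamma_X$ and the multiplicities of all $\mu\neq1$.

### §4-2 Asymptotics and the Willmore energy

Assume that $N_{\mathbb C}$ is semistable. I use Atiyah's classification [18] in the following form. A semistable bundle of degree zero on $T$ has a global smooth frame in which its holomorphic structure is $\bar\partial+C$, with $C$ a constant matrix. Conversely, such a bundle is a successive extension of line bundles of degree zero, so it is semistable.

It follows that the exterior algebra of $N_{\mathbb C}$ is semistable. By Clifford multiplication $\operatorname{End}E$ is a quotient of it of degree zero, and is semistable too. Then so is $E$, since a subbundle $E'$ of positive degree would give the subbundle $E'\otimes E^*$ of positive degree.

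Choose a frame of $E$ with $\bar\nabla=\bar\partial+C$. After multiplying the generalized eigenspaces of $C$ by characters, distinct eigenvalues of $C$ are incongruent modulo $\overline{\Lambda^*}$. The operator $\bar\nabla+a$ fails to be invertible exactly on the discrete set

$$\mathcal A=-\operatorname{spec}C+\overline{\Lambda^*}.$$

Fix $a_0\in\mathcal A$. Let $\Pi_0$ be the Riesz projection of $\bar\nabla$ at $-a_0$, and let $r_0$ be its rank. These ranks add up to $r$ over $\mathcal A/\overline{\Lambda^*}$. The operator $\Pi_0$ is the projection onto a single Fourier mode, composed with a constant matrix. Since $|p|^2$ is a scalar function,

$$\Pi_0|p|^2\Pi_0=w\,\Pi_0,\qquad w=\frac1{|T|}\int_T|p|^2\,d^2q=\frac{W}{4|T|}. \tag{4-3}$$

Take $\delta>0$ smaller than half the minimal distance between points of $\mathcal A$, and let $k$ range over

$$\Omega_\delta=\{k:\operatorname{dist}(-\bar k,\mathcal A)\ge\delta\}.$$

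In the frame dual to the chosen one with respect to the Hermitian metric, $\nabla=\partial-C^\dagger$. So $(\nabla+k)^{-1}$ is the Fourier multiplier $(\eta+k-C^\dagger)^{-1}$. It is bounded on each Sobolev space $H^s$, uniformly for $k\in\Omega_\delta$. For every $J$,

$$(\nabla+k)^{-1}=\sum_{j<J}\frac{(-\nabla)^j}{k^{j+1}}+\frac{(-\nabla)^J}{k^J}(\nabla+k)^{-1}. \tag{4-4}$$

Put $K(k)=p(\nabla+k)^{-1}p$. By (4-4), $K(k)=O(k^{-1})$ as a map $H^{s+1}\to H^s$. On smooth sections it has a full asymptotic expansion in $k^{-1}$, beginning with $|p|^2/k$.

Insert (4-1) into (3-5). The second equation gives $f_2^{(j)}=(\nabla+k)^{-1}pf_1^{(j)}$, and the first becomes

$$\big(\bar\nabla+K(k)+a\big)f_1^{(j)}=-f_1^{(j+1)}. \tag{4-5}$$

Thus the multiplicity of $(a,k)$ is the algebraic multiplicity of $-a$ as an eigenvalue of $\bar\nabla+K(k)$.

For $a$ in a compact set disjoint from $\mathcal A$, the operator $G=(\bar\nabla+a)^{-1}:H^s\to H^{s+1}$ is uniformly bounded. Hence for large $k$ the series

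$$(\bar\nabla+K+a)^{-1}=\sum_{j\ge0}(-GK)^jG \tag{4-6}$$

converges. In particular, $\Gamma_X$ is not the whole space of multipliers.

The equations (3-5), conjugated by $e^{kz+a\bar z}$, form a holomorphic Fredholm family on $\mathbb C^2$. This family is invertible somewhere. Its non-invertibility set is therefore locally the zero set of one nonzero holomorphic function. So $\Gamma_X$ is an analytic curve.

Integrating (4-6) over $|a-a_0|=\delta$ gives a Riesz projection $\Pi(k)=\Pi_0+O(k^{-1})$. It has rank $r_0$, and $\Pi_0$ maps its range isomorphically onto $\operatorname{ran}\Pi_0$ (see [19] for these standard facts). The inverse map is

$$\iota(k)=\Pi(k)\big(\Pi_0\Pi(k)|_{\operatorname{ran}\Pi_0}\big)^{-1}.$$

The range of $\Pi_0$ consists of smooth sections. By (4-4) and (4-6), $\iota(k)=1+O(k^{-1})$ therefore has a full asymptotic expansion in every $H^s$.

The restriction of $\bar\nabla+K$ to $\operatorname{ran}\Pi(k)$ is similar to the matrix

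$$\Theta(k)=\Pi_0(\bar\nabla+K)\iota=\bar\nabla|_{\operatorname{ran}\Pi_0}+\Pi_0K\iota=-a_0+\mathcal N+\frac wk+O(k^{-2}). \tag{4-7}$$

Here $\mathcal N$ is constant and nilpotent, and the last step uses (4-3). The points $a_j(k)$ of $\Gamma_X$ near $a_0$ are the eigenvalues of $-\Theta(k)$. Taking the trace gives (1-2). If $E$ is a direct sum of holomorphic line bundles, then $\mathcal N=0$, and each $a_j(k)$ has this expansion separately.

### §4-3 Density of the semistable tori

Fix a smooth oriented torus and a closed complex one-form $\alpha$ on it. An immersion $X$ induces a conformal structure, and tangent and normal projections $\pi^\top,\pi^\perp$. On $\mathbb C^n$-valued functions define

$$\mathcal P_Xs=\Big(\big(\pi^\perp(d+\alpha)\pi^\perp s\big)^{0,1},\ \pi^\top s,\ d(\pi^\top s)\Big),\qquad \mathcal P_X:H^1\to L^2. \tag{4-8}$$

Its symbol is injective, so it has finite-dimensional kernel and closed range. The kernel consists of the holomorphic sections of $N_{\mathbb C}$ twisted by the degree zero line bundle defined by $\alpha$. By Riemann–Roch, a subbundle of positive degree would supply such a section. Hence $N_{\mathbb C}$ is semistable on the open set

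$$\mathcal O=\{X:\mathcal P_X\text{ is injective}\}.$$

A torus in $\mathbb R^3\subset\mathbb R^n$ has a parallel normal frame, so it lies in $\mathcal O$ for a suitable $\alpha$. Fix this $\alpha$.

Along a straight segment of immersions, $\mathcal P_X^*\mathcal P_X$ is a real analytic family of Fredholm operators on $H^1$. By the analytic Fredholm theorem, a segment that meets $\mathcal O$ lies in $\mathcal O$ except for finitely many points. Every immersion has a convex neighbourhood consisting of immersions. It follows that the closure of $\mathcal O$ is open as well as closed.

By Hirsch's theorem [20], the components of the space of immersed tori correspond to the homotopy classes of maps from the torus to the Stiefel manifold $V_2(\mathbb R^n)$. This manifold is 2-connected for $n\ge5$. In that case there is only one component, and $\mathcal O$ is dense.

The results of this section are as follows.

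**Theorem 1.** *Let $X:T\to\mathbb R^n$, $n\ge3$, be a conformal immersion.*

1. *The set $\Gamma_X$ and the multiplicities of its points $\mu\ne1$ are Möbius invariant.*
2. *If $N_{\mathbb C}$ is semistable, then $\Gamma_X$ is an analytic curve. For $a_0\in\mathcal A$ and large $k\in\Omega_\delta$, it has exactly $r_0$ points $(a_j(k),k)$ with $|a_j-a_0|<\delta$, counted with multiplicity. The symmetric polynomials in the $a_j(k)$ have full asymptotic expansions in $k^{-1}$, with Möbius invariant coefficients, and (1-2) holds.*
3. *For $n\ge5$, $N_{\mathbb C}$ is semistable on an open dense set of immersed tori in the $C^\infty$ topology.*

## §5. Dirac Operator on a Generic Surface in $\mathbb R^n$, $n\ge5$

From now on $\Sigma$ is any smooth surface and $n\ge5$. A statement holds for *generic* $X$ if it holds on a residual, hence dense, set of immersions in the Whitney $C^\infty$ topology.

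### §5-1 Generic surfaces

I need to know that a generic surface satisfies no additional differential equation, even one involving auxiliary functions that solve elliptic equations of their own. The method is Thom's counting of jets [21], with weights in the manner of Douglis and Nirenberg.

Call a class of germs of conformal immersions $(\mathbb C,0)\to\mathbb R^n$ *thin* if, for all large $l$, their $l$-jets lie in the smooth image of a manifold of dimension at most

$$(n-3)\,l^2/2+O(l). \tag{5-1}$$

**Lemma 1.** *Given countably many thin classes, a generic immersion has no germ belonging to any of them, at any point or in any conformal coordinate.*

*Proof.* It suffices to treat one class. Compose its germs with arbitrary germs of diffeomorphisms of $(\mathbb R^2,0)$. The resulting $l$-jets lie in the image of a manifold $Z$ of dimension at most $(n-1)l^2/2+O(l)$. The space of all $l$-jets has dimension $n(l+1)(l+2)/2$. Fix $l$ so that this exceeds $\dim Z+2$.

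Cover $Z$ by countably many compact sets, and $\Sigma$ by countably many compact coordinate discs. For each pair, the immersions whose jets over the disc avoid the image of the compact set form an open set.

To see density, add to $X$ a polynomial of degree at most $l$, cut off outside a neighbourhood of the disc. The polynomials for which some jet meets the image of $Z$ lie in a smooth image of $Z\times\text{disc}$. They form a null set. ∎

Next let $y=(y_1,\dots,y_s)$ be real auxiliary functions with integer weights $w_j\ge0$. Give an $i$-th derivative of $X$ the *order* $i$, and an $i$-th derivative of $y_j$ the order $w_j+i$. Let $\Phi_0,\dots,\Phi_s$ be smooth real functions on an open set of jets of $(X,y)$, where $\Phi_i$ involves only orders at most $d_i$.

The *symbol* $\sigma_i(\zeta)$ is obtained by linearizing $\Phi_i$, keeping the terms of order $d_i$, and replacing $\partial,\bar\partial$ by $\zeta,\bar\zeta$. It is a linear form in the variations $(\dot X,\dot y)\in\mathbb R^n\times\mathbb R^s$.

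**Lemma 2.** *Suppose that $(\sigma_1,\dots,\sigma_s)$ is invertible in $\dot y$ for $\zeta\ne0$, and that $\sigma_0$ does not involve $\dot y$. Then for generic $X$, and every local solution $y$ of $\Phi_0=\dots=\Phi_s=0$, the symbol $\sigma_0(\zeta)$ vanishes on normal vectors $\dot X$, at every point and for every $\zeta$.*

*Proof.* By Lemma 1 it suffices to show that the germs violating the conclusion at $0$ form a thin class.

Adjoin the real and imaginary parts of $\langle X_z,X_z\rangle=0$, as equations of order one. Their symbols vanish on $\dot y$ and on normal vectors, and have rank two on tangent vectors. So for a germ in the class, the $s+3$ symbols are independent for some $\zeta$. This is an open condition on jets of order at most $l$.

On this open set, consider all the equations and all their derivatives of order at most $l$. Those of order $j$ involve only variables of order at most $j$. Their differential in the variables of order exactly $j$ is the constant coefficient operator with symbol $(\sigma_i)$, acting on homogeneous polynomials.

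The transpose of this operator is the map $(h_i)\mapsto\sum h_i\sigma_i$ on polynomials. It is injective, because the $\sigma_i$ are independent over the field of rational functions. Hence the full differential is block triangular with surjective diagonal blocks.

The common zero set is therefore a manifold of dimension

$$(n+s)\,l^2/2-(s+3)\,l^2/2+O(l).$$

Its projection to the jets of $X$ contains the jets of the class, which gives (5-1). ∎

A generic $X$ also has the following two properties on every nonempty open set:

- **(G1)** $\kappa\wedge\bar\kappa$ does not vanish identically.
- **(G2)** The tensors $X_z\otimes X_z$ span the traceless symmetric tensors on $\mathbb C^n$.

Indeed, on each disc of a countable base both conditions are open. Condition (G1) is achieved by perturbing the 2-jet at one point. For (G2), the squares of the vectors in any nonempty open part of the null cone span the traceless symmetric tensors. Tangent planes at finitely many distinct points can be perturbed independently, so (G2) is dense too.

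When applying Lemma 2, I express $N$ and $E$ in frames pulled back from finitely many charts of the Grassmannian of oriented planes. I choose them so that the normal frame acts on $E$ by constant matrices. The frames have order one in $X$. The quantities $p,\kappa,\omega$ and the connection coefficients have order two. For a normal variation $\dot X=\nu$, the leading symbols are

$$\nabla^j\kappa\ \mapsto\ \rho^{-1/2}\zeta^{j+2}\nu,\qquad \bar\nabla^jp\ \mapsto\ \rho^{-1/2}\zeta\bar\zeta^{j+1}\nu. \tag{5-2}$$

Only countably many systems occur below, so one residual set serves for all of them.

### §5-2 Recovery of the surface from the operator

Let $X$ be generic. Suppose that on a connected open set another immersion $\tilde X$ has an equivalent Dirac operator,

$$\mathcal D_{\tilde X}=g_1\circ\mathcal D_X\circ g_2, \tag{5-3}$$

where $g_1,g_2$ are arbitrary smooth $GL(S)$-valued functions. Comparing coefficients, and then using $d(d\tilde X)=0$, gives

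$$d\tilde X=g_1\,dX\,g_2,\qquad dX\wedge dg_2=0,\qquad dg_1\wedge dX=0. \tag{5-4}$$

Apply Lemma 2 with $y=(g_1,g_2)$ of weight zero. The last two equations in (5-4) have invertible symbols in $\dot y$. Take $\Phi_0=\ell(g_1X_{q^1}g_2)$, of order one, where $\ell$ runs over a basis of the real linear forms on $\operatorname{End}S$ that vanish on $\mathbb R^n$. The lemma shows that $g_1\nu g_2\in\mathbb R^n$ for every normal $\nu$. For tangent vectors the same follows from (5-4).

Since $|\det v|=|v|^{2r}$ for $v\in\mathbb R^n$, the map $v\mapsto g_1vg_2$ is a similarity:

$$g_1vg_2=e^hRv,\qquad h\in\mathbb R,\quad R\in O(n). \tag{5-5}$$

Write $R^{-1}dR\,v=[\beta,v]$, where $\beta$ is a real one-form with values in bivectors. Differentiating (5-5) gives

$$(g_1^{-1}dg_1-dh-\beta)\,v+v\,\tau=0,\qquad \tau=dg_2\,g_2^{-1}+\beta.$$

So $v\tau v^{-1}$ is independent of $v\neq0$, and $\tau$ commutes with the even Clifford algebra. Hence $\tau$ is scalar for odd $n$. For even $n$ it is a combination of $1$ and the volume element.

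The Dirac equation for $g_2$ gives $X_z(\tau_{\bar z}-\beta_{\bar z})=0$, where the subscripts on $\tau,\beta$ denote $d\bar z$-components. The product $X_z\tau_{\bar z}$ has components only of degree $1$ and, for even $n$, degree $n-1$. As $n\ne4$, the component of degree three yields

$$X_z\wedge\beta_{\bar z}=0,\qquad\text{that is,}\qquad \beta_{\bar z}=X_z\wedge b,\quad b\in\mathbb C^n. \tag{5-6}$$

Thus $R^{-1}R_{\bar z}$ maps $X_z$ and all normal vectors into $\mathbb CX_z$. It follows that $R:N\to\tilde N$ preserves the normal connections. It also follows that $\tilde X_{z\bar z}$ and $e^hRX_{z\bar z}$ have the same normal part. After identifying the normal bundles by $R$, the two surfaces have the same $\nabla$ and the same $p$.

Put $c=\partial h=\tilde\omega-\omega$ and $\gamma=\tilde\kappa-\kappa$. Subtracting the two sets of equations (2-4) gives

$$\bar\partial c=|\kappa+\gamma|^2-|\kappa|^2,\qquad (\bar\nabla+\bar\omega)\gamma+\bar c(\kappa+\gamma)+cp=0, \tag{5-7}$$

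$$\kappa\wedge\bar\gamma+\gamma\wedge\bar\kappa+\gamma\wedge\bar\gamma=0. \tag{5-8}$$

Apply Lemma 2 with $y=(c,\gamma)$ of weight one and all equations of order two. Here (5-7) is the elliptic system, and $\Phi_0$ runs over the real components of (5-8). The lemma gives

$$\nu\wedge(\zeta^2\bar\gamma-\bar\zeta^2\gamma)=0\qquad\text{for all }\nu\in N,\ \zeta\in\mathbb C.$$

As $N$ has rank at least two, $\gamma=0$.

Now (5-7) reads $\bar\partial c=0$ and $\bar c\kappa+cp=0$. One more application of Lemma 2 gives $\bar c\zeta^2+c|\zeta|^2=0$ for all $\zeta$, so $c=0$. Hence $h$ is constant. The immersions $X$ and $e^{-h}\tilde X$ then have the same metric, second fundamental form and normal connection, and so are congruent.

**Theorem 2.** *Let $n\ge5$ and let $X$ be generic. If an immersion $\tilde X$ satisfies (5-3) on a connected open set, then $\tilde X$ and $X$ differ there by a similarity of $\mathbb R^n$.*

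### §5-3 Lax deformations

Let $X$ be generic, and let $Y$ be an $\mathbb R^n$-valued infinitesimal conformal deformation on an open set, so that $\langle X_z,Y_z\rangle=0$. The variation of $\mathcal D_X$ is $\mathcal D_Y$. A Lax equation of the kind satisfied by the MNV and DS flows is an identity

$$\mathcal D_Y+\mathcal D_XA=A'\mathcal D_X \tag{5-9}$$

with matrix differential operators $A,A'$. Their coefficients may be any smooth functions, and in particular may depend nonlocally on $X$. I will show that the action of $A$ on solutions has order at most one.

For a solution $\psi$ write $\psi_z=\rho^{-1/4}u$ and $\psi_{\bar z}=\rho^{-1/4}\varepsilon v$, with $u,v\in E$. By (3-3),

$$\bar\nabla u=\kappa v,\qquad \nabla v=-\bar\kappa u. \tag{5-10}$$

For a formal power series solution of (3-5), the values $\nabla^jf_1$ and $\bar\nabla^jf_2$ at a point are arbitrary and determine all other derivatives. By (3-3) the same is true of $\psi,\nabla^ju,\bar\nabla^jv$. Hence, on solutions, $A$ has a unique expression

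$$A\psi=\chi\psi+\rho^{-1/4}(\xi_1+\varepsilon\xi_2),\qquad \xi_1=Pu+P'v,\qquad \xi_2=Qv+Q'u. \tag{5-11}$$

Here $\chi$ is a matrix function. The operators $P,Q'$ are polynomials in $\nabla$, and $Q,P'$ are polynomials in $\bar\nabla$, all with coefficients in $\operatorname{End}E$.

Applying (5-9) to constants gives $\mathcal D_X\chi=0$. Put $\vartheta=Y_z^\perp/\sqrt\rho$, and define $\chi_1=\pi_E\chi\varepsilon$ and $\chi_2=\bar\varepsilon\chi$ on $E$. By (3-4), applying (5-9) to a general solution gives

$$\bar\nabla\xi_1+p\xi_2=(\vartheta-\chi_1)v,\qquad \nabla\xi_2-p\xi_1=-(\bar\vartheta+\chi_2)u. \tag{5-12}$$

Write $P\circ\kappa=P(\kappa)+\tilde P\nabla$ and $Q\circ\bar\kappa=Q(\bar\kappa)+\tilde Q\bar\nabla$, where $P(\kappa)$ and $Q(\bar\kappa)$ have order zero. Using (5-10), and separating the terms in $u$ from those in $v$, gives four operator identities:

$$[\bar\nabla,P]-\tilde P\circ\bar\kappa+pQ'=0,\qquad [\nabla,Q]-\tilde Q\circ\kappa-pP'=0, \tag{5-13}$$

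$$\bar\nabla\circ P'+pQ=\vartheta-\chi_1-P(\kappa),\qquad \nabla\circ Q'-pP=Q(\bar\kappa)-\bar\vartheta-\chi_2. \tag{5-14}$$

Let $P=\sum_{j=0}^mP_j\nabla^{m-j}$ and $Q=\sum_{j=0}^mQ_j\bar\nabla^{m-j}$. The right sides of (5-14) have order zero. So $P'$ and $Q'$ are the quotients of $-pQ$ and $pP$ under left division by $\bar\nabla$ and $\nabla$, respectively. The remainder in the first equation gives the constraint

$$\chi_1+\sum_{j=0}^m\Big(P_j\nabla^{m-j}\kappa+(-\bar\nabla)^{m-j}(pQ_j)\Big)=\vartheta\in N_{\mathbb C}. \tag{5-15}$$

Substitute these quotients into (5-13). The coefficient of $\nabla^{m-j}$ in the first identity expresses $\bar\nabla P_j$ through two kinds of terms:

- at most $j-1-i$ derivatives of $P_i$, for $i<j$;
- at most $j-1$ derivatives of $p,\kappa,\bar\kappa$.

The second identity does the same for $\nabla Q_j$.

Give $P_j,Q_j$ the weight $w_j=\max(j,1)$, and give $\chi$ the weight zero. The equations for $P_j$ and $Q_j$ then have order $w_j+1$. Together with $\mathcal D_X\chi=0$, they form a system whose symbol in the auxiliary functions is block diagonal and invertible.

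Take for $\Phi_0$ the real components of the left side of (5-15) in $\operatorname{End}E/N_{\mathbb C}$. They have order $m+2$, and the auxiliary functions enter with order at most $m+1$. Lemma 2 and (5-2) give

$$\zeta^{m+2}P_0\nu+(-1)^m\zeta\bar\zeta^{m+1}\nu Q_0\in N_{\mathbb C}\qquad\text{for all }\nu\in N,\ \zeta\in\mathbb C.$$

The two monomials are independent, so $P_0N\subset N_{\mathbb C}$ and $NQ_0\subset N_{\mathbb C}$.

This forces $P_0$ to be a scalar. Indeed, for an orthonormal normal frame, $P_0=(P_0\nu_i)\nu_i$ is a scalar plus a bivector divisible by $\nu_i$, for each $i$. The bivector is uniquely determined by $P_0$. As there are at least three $\nu_i$, it vanishes. Likewise $Q_0$ is a scalar.

Suppose that $m\ge1$. The terms with $j=0$ in (5-15) now lie in $N_{\mathbb C}$ and can be dropped. The remaining constraint has order $m+1$, with the auxiliary functions entering with order at most $m$. The same argument shows that $P_1$ and $Q_1$ are scalars.

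On the other hand, by (3-6) the terms of degree $m-1$ in (5-13) are

$$\begin{aligned}
\bar\nabla P_1&=P_0\Big(|\kappa|^2-|p|^2+\tfrac{m+1}2[\kappa,\bar\kappa]\Big),\\
\nabla Q_1&=Q_0\Big(|\kappa|^2-|p|^2-\tfrac{m+1}2[\kappa,\bar\kappa]\Big).
\end{aligned} \tag{5-16}$$

The left sides are scalars. By (G1), $[\kappa,\bar\kappa]$ is a nonzero bivector on a dense set. Hence $P_0=Q_0=0$, and $m$ can be lowered.

So I may take $m=0$. Then $P'=Q'=0$, and (5-13) says $\bar\partial P_0=\partial Q_0=0$.

**Theorem 3.** *Let $n\ge5$ and let $X$ be generic. If (5-9) holds on an open set, then $A$ acts on solutions of the Dirac equation as*

$$P_0\partial+Q_0\bar\partial+\chi,$$

*where $P_0$ is a holomorphic scalar, $Q_0$ is an antiholomorphic scalar and $\chi$ is a matrix function. In particular, there is no Lax deformation of order two or more.*

### §5-4 Weierstrass formulae

A Weierstrass formula might still be based on some linear system other than (3-5). I therefore allow any number of components.

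A *quadratic Weierstrass formula* consists of a finite-dimensional complex vector space $V$, a symmetric bilinear map $B:V\times V\to\mathbb C^n$, and a set of real-linear maps $M:V\to V$ called potentials. They are required to satisfy

$$\langle B(a,a),B(a,a)\rangle=0,\qquad B(a,Ma)\in\mathbb R^n\qquad\text{for all }a\in V. \tag{5-17}$$

The formula produces the surfaces

$$X_z=B(f,f),\qquad \bar\partial f=M(z,\bar z)f, \tag{5-18}$$

where $M(z,\bar z)$ is a smooth function with values in the potentials. The conditions (5-17) make $X$ conformal and $X_{z\bar z}$ real, with no constraint on the values of $f$. Equations involving $\partial$, as in (1-1), are included by conjugating the corresponding components. The formulae of [2,4] are of this type.

Suppose that (5-18) gives an open piece of a generic $X$. Split $M=M_0+U$ into its linear and antilinear parts. Replacing $a$ by $e^{it}a$ in (5-17) and polarizing gives

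$$B(M_0a,b)=-B(a,M_0b),\qquad B(a,Ub)=\overline{B(Ua,b)}, \tag{5-19}$$

$$\langle B(a,b),B(c,d)\rangle+\langle B(a,c),B(b,d)\rangle+\langle B(a,d),B(b,c)\rangle=0. \tag{5-20}$$

Both $M_0$ and $U$ preserve the subspace $\{a:B(a,\cdot)=0\}$. After dividing by it, I may assume that it is zero. Let $\mathcal U$ be the real vector space of all antilinear maps satisfying the second identity in (5-19). I claim that $\dim\mathcal U\le2$.

First, every linear map $L$ with $B(La,b)=B(a,Lb)$ is a scalar. Let $x_1,x_2,x_3$ be the three terms of (5-20) with $L$ inserted in the first factor. Let $x_1',x_2',x_3'$ be those with $L$ inserted in the second factor. Applying $L$ to $a,b,c,d$ in turn gives

$$x_1+x_2+x_3=x_1+x_2'+x_3'=x_1'+x_2+x_3'=x_1'+x_2'+x_3=0.$$

Hence $x_i=x_i'$ for each $i$.

The values of $B$ span $\mathbb C^n$ by (G2). So $x_1=x_1'$ shows that $\hat L:B(a,b)\mapsto B(La,b)$ is a well-defined symmetric endomorphism of $\mathbb C^n$. Taking $a=b=c=d=f$ gives $\langle\hat LX_z,X_z\rangle=0$. By (G2), $\hat L$ is a scalar, and therefore so is $L$.

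For $U\in\mathcal U$, this applies to $L=U^2$. Thus $U^2=\mathfrak q(U)$ is a scalar, and it is real because it commutes with the antilinear map $U$. Substituting $(a,a,Ua,Ua)$ into (5-20) gives

$$\mathfrak q(U)\,|B(a,a)|^2=-2\,|B(a,Ua)|^2. \tag{5-21}$$

If $B(a,Ua)=0$ for all $a$, then polarization gives $U=0$. Hence $\mathfrak q$ is a negative definite quadratic form on $\mathcal U$.

The last step is of Hurwitz type. If $\dim\mathcal U\ge3$, there are anticommuting $U_1,U_2,U_3\in\mathcal U$ with $U_i^2=-1$. Three applications of (5-19) show that $U_4=iU_1U_2U_3$ lies in $\mathcal U$. By antilinearity,

$$U_4^2=(U_1U_2U_3)^2=+1.$$

This contradicts negative definiteness and proves the claim.

It remains to remove $M_0$. By (5-19) it takes values in the Lie algebra of the complex group $\{g:B(ga,gb)=B(a,b)\}$. On a Riemann surface, the equation $\bar\partial g=M_0g$ has local solutions in that group [22]. Replacing $f$ by $g^{-1}f$ leaves $B(f,f)$ unchanged, removes $M_0$, and replaces $U$ by $g^{-1}Ug\in\mathcal U$. So locally

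$$X_z=B(f,f),\qquad \bar\partial f=(u_1U_1+u_2U_2)f, \tag{5-22}$$

with constant $U_1,U_2$ and two real functions $u_1,u_2$.

By induction on the order, the $l$-jet of $X$ is a polynomial in $B,U_1,U_2,X(0)$, the $l$-jets of $u_1,u_2$, and the values $\partial^jf(0)$ for $j<l$. For fixed $\dim V$ these are $l^2+O(l)$ parameters. As $n\ge5$, the class of all such germs is thin. Lemma 1, applied to all values of $\dim V$, now gives a contradiction.

**Theorem 4.** *For $n\ge5$, no open piece of a generic surface in $\mathbb R^n$ is produced by any quadratic Weierstrass formula.*

## §6. Some Limits

### §6-1 Reduction to a space curve

Let $X$ be the cylinder over a unit speed curve $x(q^1)$ in $\mathbb R^{n-1}$. Then $\rho=1$, $p=\kappa=x''/4$, and the normal bundle is flat. In a parallel frame put $f_i=e^{i\lambda q^2}\phi_i(q^1)$. Equation (3-5) becomes

$$\phi_1'=\lambda\phi_1-2p\phi_2,\qquad \phi_2'=-\lambda\phi_2+2p\phi_1. \tag{6-1}$$

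This is a matrix Zakharov–Shabat problem. For $n=4$ it splits into two NLS spectral problems, as in [1]. Cylinders violate (G1), so Theorem 3 does not apply to them.

### §6-2 Reduction to a surface in $\mathbb R^4$

Here $E=E_+\oplus E_-$ is a sum of line bundles, which $p$ exchanges. If the normal connection is flat, then in local parallel frames (3-5) consists of

$$\bar\partial f_1+\bar p_cf_2=0,\qquad \partial f_2-p_cf_1=0,\qquad p_c=\tfrac12\sqrt\rho\,(H_1+iH_2), \tag{6-2}$$

and the same system with $p_c$ and $\bar p_c$ exchanged. Up to the sign of $f_2$, this is equation (4-12) of [1].

For a torus of normal degree $d$, the bundle $N_{\mathbb C}$ is a sum of line bundles of degrees $\pm d$. Semistability thus means $d=0$, which is the hypothesis of [9,10].

If $d\ne0$, the two halves of (3-5) have indices $\pm(\deg E_+-\deg E_-)=\pm d$ for every multiplier. Then every multiplier lies in $\Gamma_X$. This persists when the torus is regarded as a torus in $\mathbb R^n$. So the hypothesis in Theorem 1(2) cannot simply be omitted for any $n\ge4$.

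### §6-3 Reduction to a surface in $\mathbb R^3$

Here $E$ is a flat line bundle and (3-5) is (1-1). The normal bundle is trivial, and Theorem 1 recovers the Möbius invariance and the Willmore asymptotics of [6,7].

Theorems 2, 3 and 4 all fail for $n=3$ and $n=4$. Spin transformations give non-similar local surfaces with equivalent operators [5,23]. The MNV and DS flows give Lax equations of higher order [2–4]. Every surface is locally given by a quadratic Weierstrass formula [3–5]. The bound $n\ge5$ is therefore sharp in each theorem.

## §7. Discussion

The spectral part of the theory of surfaces in $\mathbb R^3$ and $\mathbb R^4$ extends to every codimension. Two identities of the Clifford algebra are responsible. Inversion is the matrix inverse $X\mapsto X^{-1}$, which gives Möbius invariance. The square of the potential is the scalar $|p|^2$, which gives the Willmore energy.

The Weierstrass formula and the Lax flows do not extend to generic surfaces. In particular, general surfaces in $\mathbb R^{10}$ or $\mathbb R^{24}$, the cases proposed in [1], cannot be parametrized by (5-18). Equation (5-16) identifies the normal curvature as the obstruction to the flows. For generic surfaces with $n\ge5$, the flow of [16] cannot come from a third-order Lax equation for this Dirac operator.

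Theorems 2–4 say nothing about special classes such as minimal or isothermic surfaces. Theorem 3 also does not exclude a Lax operator unrelated to $\mathcal D_X$. I have not determined $\Gamma_X$ for general tori with unstable normal bundle, nor how much of a generic torus can be recovered from $\Gamma_X$ alone.
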